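# Rigidity of smooth quasi-periodic $SL(2,\mathbb R)$ cocycles with $L^p$-bounded iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be irrational and let $A\in C^\infty(\mathbb T,SL(2,\mathbb R))$ have fibered products bounded in $L^p$ for some $p>0$. We prove that $(\alpha,A)$ is smoothly conjugate to a cocycle of rotations if its degree is non-zero, or if its rotation number is Diophantine with respect to $\alpha$. For Diophantine $\alpha$ and degree zero this gives smooth reducibility. Two constructions show that the result is sharp. The power $t^p$ cannot be replaced by any function $t^{o(1)}$. For almost every $\alpha\in\mathbb T^2$ and every rotation number, even uniformly bounded products do not imply reducibility.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. Let $\|t\|_{\mathbb T}$ be the distance from $t$ to $\mathbb Z$, and let $R_t=\exp(tJ)$ be the rotation by the angle $2\pi t$. A cocycle $(\alpha,A)$ consists of a translation of $\mathbb T^d$ and a map $A:\mathbb T^d\to SL(2,\mathbb R)$. Its fibered products are
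$$A_n(x)=A(x+(n-1)\alpha)\cdots A(x),\qquad A_{-n}(x)=A_n(x-n\alpha)^{-1}.$$
Unless stated otherwise $d=1$, and smooth means $C^\infty$.

### 1.1 Conjugacies and invariants

A map $B$ conjugates $A$ to $B(\cdot+\alpha)^{-1}AB$. The cocycle is *reducible* if it is smoothly conjugate to a constant.

We let $SL(2,\mathbb R)$ act on the Poincaré disk $\mathbb D$, with $R_t\cdot w=e(2t)w$. The distance from $0$ to $g\cdot0$ is $2\log\|g\|$. A conjugacy to an $SO(2)$-valued cocycle amounts to an *invariant section* of the same regularity, that is, a map $\mu:\mathbb T^d\to\mathbb D$ with $A(x)\cdot\mu(x)=\mu(x+\alpha)$. Indeed, one takes for $B(x)$ the positive symmetric matrix sending $0$ to $\mu(x)$.

The map $A$ has *degree* $r$ if it is homotopic to $x\mapsto R_{rx}$. A cocycle homotopic to the identity has a *fibered rotation number* $\rho\in\mathbb T$, which is continuous in $A$ [He]. A conjugacy of degree $k$ changes it by $\pm k\alpha$. It is *Diophantine with respect to $\alpha$* if, for some $\gamma>0$ and $\tau\ge1$,
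$$\|2\rho-k\alpha\|_{\mathbb T}\ge\gamma(1+|k|)^{-\tau}\qquad(k\in\mathbb Z).\tag{1.1}$$

### 1.2 Earlier results

For cocycles near constants, Eliasson [El] proved reducibility under (1.1) when $\alpha$ is Diophantine. Local conjugacy to rotations for all irrational $\alpha$ was obtained in [AFK] and [HY] in the analytic class, and in [CGYZ] in ultradifferentiable classes. Argentieri and Fayad [AF] obtained it in the smooth class, for a set of rotation numbers of large measure.

Our starting point is the global theorem of Krikorian [K]. It applies to $\alpha$ in a set of full measure and to smooth cocycles with uniformly bounded products. It gives reducibility in degree zero under (1.1), and a linear model in non-zero degree. The hypothesis was later weakened to the existence of an $L^2$ conjugacy to rotations, in the following cases:

- degree zero, $\alpha$ recurrent Diophantine, and (1.1), by Avila and Krikorian [AK1];
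- degree zero, $\alpha$ Diophantine, and almost every $\rho$, by Fayad and Krikorian [FK];
- non-zero degree and every irrational $\alpha$, by Avila and Krikorian [AK2].

With the renormalization of [AK1, AK2], the local theorem of [AF] also gives almost sure global results for every irrational $\alpha$. The exponent $2$ enters through a bound on the derivative of $A_n$ by a Birkhoff sum of $\|B\|^2$.

## 2. The main theorem and its consequences

Our hypothesis is
$$\sup_{n\ge1}\int_{\mathbb T}\|A_n(x)\|^p\,dx<\infty\quad\text{for some }p>0.\tag{H}$$
By the Cauchy–Schwarz inequality, it holds if a map $B\in L^{2p}$ conjugates $A$ to rotations.

**Main Theorem.** *Let $\alpha$ be irrational and let $A\in C^\infty(\mathbb T,SL(2,\mathbb R))$ satisfy (H). Suppose that $\deg A\ne0$, or that $\deg A=0$ and the rotation number satisfies (1.1). Then $(\alpha,A)$ is smoothly conjugate on $\mathbb R/\mathbb Z$ to a cocycle of rotations.*

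For Liouville $\alpha$, smooth cocycles of rotations need not be reducible. For Diophantine $\alpha$, solving one cohomological equation gives the following.

**Corollary 2.1 (Reducibility).** *If moreover $\alpha$ is Diophantine, then $A$ is smoothly conjugate to $x\mapsto R_{rx+c}$, where $r=\deg A$ and $c\in\mathbb R$.*

The regularity of merely integrable conjugacies was asked about in [K].

**Corollary 2.2 (Differentiable rigidity).** *Let $\alpha$ be Diophantine, and let $A$ be smooth, of degree zero, with rotation number satisfying (1.1). If $B\in L^p$, $p>0$, conjugates $A$ to a constant rotation, then $B$ agrees almost everywhere with a smooth map.*

*Proof.* Corollary 2.1 gives a smooth conjugacy $B'$ to a constant rotation. In an eigenbasis of $J$, each entry of $B'^{-1}B$ is zero or a measurable eigenfunction of $x\mapsto x+\alpha$. So each entry is a multiple of a character. $\square$

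### Sharpness

For $c\in\mathbb C$ put
$$S(c)=\begin{pmatrix}\operatorname{Re}c&\operatorname{Im}c\\ \operatorname{Im}c&-\operatorname{Re}c\end{pmatrix},\qquad\text{so that}\quad R_tS(c)R_{-t}=S(e(2t)c).$$

**Remark.** Apart from the countably many values $2\rho\in\mathbb Z\alpha+\mathbb Z$, which we do not consider, condition (1.1) is necessary, for a classical reason. If it fails, take a very sparse sequence $k_n$ with $\|2\rho-k_n\alpha\|_{\mathbb T}\le|k_n|^{-n}$, and let $B=\prod_n\exp(10^{-n}S(e(k_nx)))$. Then $B(\cdot+\alpha)R_\rho B^{-1}$ is smooth and has bounded products. Its only continuous invariant section is $B\cdot0$, which is not Hölder.

The next theorem shows that no subpolynomial integrability condition can replace (H).

**Theorem 2.3.** *Let $\alpha$ be Diophantine and $A^0\in C^\infty(\mathbb T,SO(2))$. Let $\Phi:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\log\Phi(t)=o(\log t)$. There are a smooth $A$ and a measurable $B$ such that:*

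1. *$A=B(\cdot+\alpha)A^0B^{-1}$ almost everywhere;*
2. *$\int\Phi(\|B\|)<\infty$ and $\sup_n\int\Phi(\|A_n\|)<\infty$;*
3. *$A$ has the degree of $A^0$ and, in degree zero, its rotation number;*
4. *the products $A_n$ are not uniformly bounded.*

The last theorem shows that the result of [K] fails for almost every pair of frequencies.

**Theorem 2.4.** *Let $\alpha\in\mathbb T^2$ satisfy $\|k\cdot\alpha\|_{\mathbb T}\ge c_\varepsilon|k|^{-2-\varepsilon}$, with $c_\varepsilon>0$, for all $\varepsilon>0$ and $k\ne0$. For every $\rho$ there is $A\in C^\infty(\mathbb T^2,SL(2,\mathbb R))$, homotopic to the identity, with rotation number $\rho$ and uniformly bounded products, which is not Hölder conjugate to a constant.*

**Question.** Does Theorem 2.4 hold for every Diophantine $\alpha\in\mathbb T^2$? Our proof does not show this.

### Methods and their sources

Sections 3–8 prove the Main Theorem. We replace the Birkhoff sum of $\|B\|^2$ by bounds on complex strips, transported from one Fourier truncation of $A$ to the next.

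The use of convexity in the imaginary part of the phase comes from Herman [He] and Avila [Av1]. Renormalization at points of measurable continuity comes from [AK1, AK2]. Building a conjugacy from an approximate Bloch wave and its complex conjugate is an idea used in [AJ]. The treatment of rational approximations draws on [Av2] and on the "cheap trick" of [FK, AFK, AF].

Sections 9 and 10 prove Theorems 2.3 and 2.4 by successive conjugations, in the manner of Anosov and Katok [AnK]. The amplification of smoothly small perturbations by large products also drives the examples of [WY]. The ordered products of Lemma 10.1 are a variant of the nonlinear Fourier series [TT].

## 3. First estimates

Through Section 7, $\alpha$ is irrational with convergents $p_n/q_n$, and $A$ is smooth and satisfies (H). Constants $C$ may depend on $\alpha$ and $A$, and constants $C(r)$ also on $r$. We write $\|\cdot\|_0$ for the supremum norm. The symbol $O(N^{-\infty})$ means $O(N^{-m})$ for every $m$. For functions of a real variable it refers to every $C^r$ norm.

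**Lemma 3.1.** *Suppose all products $M_k\cdots M_{i+1}$, $0\le i\le k\le n$, have norm at most $K$. If $\|M_i'-M_i\|\le\varepsilon\le1/(nK)$ for all $i$, then the corresponding products of the $M_i'$ differ from them by at most $2nK^2\varepsilon$.*

*Proof.* Expanding the product bounds the difference by $K((1+K\varepsilon)^n-1)$. $\square$

We mostly use this with $n$ and $K$ bounded by powers of $N$, and $\varepsilon=O(N^{-\infty})$. By Leibniz's rule the conclusion then extends to derivatives, provided the factors are bounded and $O(N^{-\infty})$-close in every $C^r$.

**Lemma 3.2.** *The cocycle has a measurable invariant section. There is $C_0\ge1$ such that $\|A_k\|_0\le n^{C_0}$ for $|k|\le n$ and $n\ge2$.*

*Proof.* The cocycle acts isometrically on the complete CAT(0) space $L^2(\mathbb T,\mathbb D)$. By (H) the orbit of the zero section is bounded. Its circumcenter is an invariant section.

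Let $K=\max_{0\le k\le n}\|A_k\|_0$, attained at $k$, and fix an integer $r\ge4/p$. Some Fourier truncation $\hat A$ of degree $D\le C(nK^2)^{1/r}$ is within $(16nK^2)^{-1}$ of $A$. By Lemma 3.1, $\|\hat A_k-A_k\|_0\le1/8$.

The polynomial $\hat A_k$ has degree at most $nD$. Bernstein's inequality therefore gives $\|A_k\|\ge K/4$ on an interval of length $(2\pi nD)^{-1}$. By (H), $K^p\le CnD\le Cn^2K^{p/2}$. $\square$

We also record a standard estimate in degree zero. Choose a lift of $A$ to the universal cover, and let $\delta_k(x)$ be the angle, in turns, through which $A_k(x)$ moves $(1,0)$. Since $|\delta_{k+l}(x)-\delta_k(x)-\delta_l(x+k\alpha)|\le1$,
$$\Big|k\rho-\int_{\mathbb T}\delta_k\Big|\le1.\tag{3.1}$$
This applies in particular to a constant matrix $W$, whose rotation number we denote by $\operatorname{rot}W$.

## 4. Complexification

If $\alpha$ is Diophantine, fix $\sigma\ge8$ with $q_{n+1}\le q_n^\sigma$ for large $n$. Otherwise put $\sigma=8$. Let $M=2C_0+4$, and let $|\cdot|_h$ be the supremum norm on $|\operatorname{Im}z|\le h$.

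Let $A^{[N]}$ be the Fourier truncation of $A$ at degree $\sqrt N$. For $N'\ge N$ we have $|A^{[N']}-A^{[N]}|_{1/\sqrt{N'}}=O(N^{-\infty})$. By Section 3, $A^{[N]}_k-A_k=O(N^{-\infty})$ on the real line for $0\le k\le N^{2\sigma}$. So, for $N$ at least some large $N_*$,
$$\|A_k^{[N]}\|_0\le2n^{C_0},\qquad\int_{\mathbb T}\log^+\|A_k^{[N]}\|\le C_1\qquad(0\le k\le n,\ 2\le n\le N^{2\sigma}).$$

Call a pair $(N,h)$ *admissible* if $N\ge N_*$, $0<h\le N^{-1/2}$, and
$$|A_k^{[N]}|_h\le N^M\qquad(0\le k\le N).$$
Its *slope* is $a=(\log N)/(Nh)$. Admissible pairs exist: fix $N$ and take $h$ small.

Let $(N,h)$ be admissible, $N\le n\le N^{2\sigma}$, $0\le k\le n$ and $0\le y\le h$. Cutting the product into blocks of length $N$ and using the three lines theorem, we get
$$\log|A_k^{[N]}|_y\le\log(2n^{C_0})+\lceil n/N\rceil\,\frac yh\,M\log N\le\log(2n^{C_0})+2Many.\tag{4.1}$$

The next proposition transports this estimate to all scales. The slope deteriorates in the supremum norm, but not on average.

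**Proposition 4.1.** *Let $(N,h)$ be admissible with slope $a$. Put $N_j=N^{4^j}$ and $h_j=2^jNh/N_j$. Then $(N_j,h_j)$ is admissible, with slope $2^ja$. Moreover, for $N_j\le n\le N_j^{2\sigma}$, $0\le k\le n$ and $|y|\le h_j$,*
$$\int_{\mathbb T}\log^+\|A_k^{[N_j]}(x+iy)\|\,dx\le C_1+4Man|y|.\tag{4.2}$$

*Proof.* Suppose $(N_j,h_j)$ is admissible. For $k\le N_{j+1}$, the first inequality in (4.1) gives
$$|A_k^{[N_j]}|_{h_{j+1}}\le2N_{j+1}^{C_0}N_j^{2M}=2N_{j+1}^{M-2}.$$
Also $h_{j+1}\le N_{j+1}^{-1/2}$. By Lemma 3.1, replacing $A^{[N_j]}$ by $A^{[N_{j+1}]}$ changes these products by less than $1$ on this strip. So $(N_{j+1},h_{j+1})$ is admissible.

Let $m_j$ be the maximum over $k\le N_j$ of the integral in (4.2) at $y=h_j$. That integral is subadditive in $k$, and even and convex in $y$. It is therefore at most
$$C_1+\lceil k/N_j\rceil\,m_j\,|y|/h_j.$$
This gives $m_{j+1}\le C_1+1+2m_j$. Since $m_0\le M\log N$ and $N_*$ is large, $m_j\le2^{j+1}M\log N=2MaN_jh_j$. Substituting proves (4.2). $\square$

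## 5. Limits of renormalizations

Consider a sequence of denominators $q=q_n\to\infty$. For each one, take an admissible pair $(N,h)$ with $N\le q$ whose slope satisfies
$$(\log q)^{-3}\le a\le a_0,$$
where $a_0$ is fixed. Choose $j$ with $N_j\le q<N_{j+1}$, and put
$$\hat A=A^{[N_j]},\qquad s=\frac1{aq},\qquad b_1=\frac{q_{n-1}\alpha-p_{n-1}}s,\qquad b_2=\frac{q_n\alpha-p_n}s.$$
Then $s\to0$, $a/2<|b_1|<a$ and $-1<b_2/b_1<0$. The choice of $j$ gives $2^j\le\sqrt{\log q}$ and $h_j\ge\frac12s\sqrt{\log q}$. By (4.1) for the pair $(N_j,h_j)$, when $q$ is large,
$$|\hat A_k|_s\le q^{C_0+1/2}\qquad(0\le k\le2q).\tag{5.1}$$

**Proposition 5.1.** *Along a subsequence there are points $x_0$ and bounded matrices $B_0\in SL(2,\mathbb R)$ such that*
$$G_1(z)=B_0^{-1}\hat A_{q_{n-1}}(x_0+sz)B_0,\qquad G_2(z)=B_0^{-1}\hat A_{q_n}(x_0+sz)B_0$$
*converge locally uniformly on $\mathbb C$ to $R_{c_1+\gamma_1z}$ and $R_{c_2+\gamma_2z}$, with $c_i,\gamma_i$ real. We may assume that $b_1\to b$ and $b_2/b_1\to\lambda$. If $b\ne0$, then $(\gamma_2-\lambda\gamma_1)b=\pm\deg A$. If $b=0$, then $\gamma_2=\lambda\gamma_1$.*

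*Proof.* For dyadic $R$ with $1\le R\le\frac14\sqrt{\log q}$, let $U_R(x)$ be the mean of $\log^+\|\hat A_{q_{n-1}}\|+\log^+\|\hat A_{q_n}\|$ on the disk of center $x$ and radius $2Rs$. By (4.2), $\int U_R\le CR$. So $\sum_RR^{-3/2}U_R$ has bounded integral.

Let $B$ be a measurable conjugacy to rotations. Translations are continuous in measure. So, if $R'\to\infty$ slowly enough and $C$ is large, each of the following conditions holds on a set of $x_0$ of measure greater than $3/4$:
$$\|B(x_0)\|\le C,\qquad\sum_RR^{-3/2}U_R(x_0)\le C,$$
$$\int_{-R'}^{R'}\min(1,\|B(x_0+sz)-B(x_0)\|)\,dz\le\frac1{R'}.$$
Choose $x_0$ satisfying all three, and put $B_0=B(x_0)$.

By subharmonicity, $\log^+\|G_i\|\le CR^{3/2}$ on $|z|\le R$. Montel's theorem gives entire limits of order at most $3/2$. On bounded real intervals, the distance from $G_i$ to $SO(2)$ tends to zero in measure. So each limit equals $R_{f(z)}$, with $f$ entire and real on $\mathbb R$. The order bound forces $f$ to be affine.

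*The case $b\ne0$.* Define $G_i$ on the real line with $A$ in place of $\hat A$; the limits do not change. A lift of $A$ to the universal cover satisfies $\tilde A_m(x+1)=\zeta^{m\deg A}\tilde A_m(x)$, where $\zeta$ is one full turn. Since $q_{n-1}p_n-q_np_{n-1}=\pm1$, any lifts of the $G_i$ satisfy
$$\tilde G_2(z+b_1)\tilde G_1(z)=\zeta^{\pm\deg A}\,\tilde G_1(z+b_2)\tilde G_2(z).$$
Choosing convergent lifts gives $\gamma_2b=\gamma_1\lambda b\pm\deg A$.

*The case $b=0$.* Let $(G,b')$ be either $(G_2,b_2)$ or $(G_2(\cdot+b_1)G_1,\ b_1+b_2)$. The commutation relation $G(z+b_1)G_1(z)=G_1(z+b')G(z)$ gives
$$\operatorname{tr}G(z+b_1)-\operatorname{tr}G(z)=\operatorname{tr}\big[(G_1(z)^{-1}G_1(z+b')-\mathrm{Id})\,G(z)\big].$$
Divide by $b_1$ and pass to the limit. In both cases $(\gamma_2-\lambda\gamma_1)\operatorname{tr}(JR_{c+\gamma z})\equiv0$, where $R_{c+\gamma z}=\lim G$. Here $\gamma$ is $\gamma_2$ or $\gamma_1+\gamma_2$. If either number is non-zero, the claim follows. Otherwise $\gamma_1=\gamma_2=0$. $\square$

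## 6. Proof of the main theorem: non-zero degree

A cocycle is *monotonic* if the argument of $A(x)v$ has non-vanishing derivative in $x$, for all $x$ and all $v\ne0$. We use the following result.

**Theorem 6.1** ([AK2, Theorem 1.1]). *A smooth monotonic cocycle with zero Lyapunov exponent is smoothly conjugate to a cocycle of rotations.*

Let $r=\deg A\ne0$. Apply Proposition 5.1 with a fixed admissible pair, so that $b\ne0$. Define the $G_i$ on $\mathbb R$ using $A$, and rescale $z$ by $b_1$. We get commuting skew products $(1,G_1)$ and $(\lambda_n,G_2)$, where $\lambda_n=b_2/b_1$. They converge in $C^1_{\rm loc}$. Up to our changes of coordinates, they generate the same $\mathbb Z^2$-action as $(1,\mathrm{Id})$ and $(\alpha,A)$.

Conjugate by $R_{c_1z+\gamma_1bz(z-1)/2}$. Now $G_1\to\mathrm{Id}$ and $G_2\to R_{c\pm rz}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Put $B(z)=\exp(\chi(z)\log G_1(z-1))$ on $[0,1]$, and extend it by $B(z+1)=G_1(z)B(z)$. Then $B$ is smooth and tends to $\mathrm{Id}$ in $C^1_{\rm loc}$.

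The map $A'=B(\cdot+\lambda_n)^{-1}G_2B$ is $1$-periodic and $C^1$-close to $R_{c\pm rz}$, so it is monotonic. It inherits a measurable invariant section, so its Lyapunov exponent vanishes. Theorem 6.1 gives it a smooth invariant section. This section is invariant under the whole $\mathbb Z^2$-action, so it gives a smooth $1$-periodic invariant section for $(\alpha,A)$. $\square$

## 7. Degree zero: reduction to a local situation

In this section $\deg A=0$ and (1.1) holds.

**Proposition 7.1.** *There are a sequence $q\to\infty$, numbers $c_q$, and smooth maps $B_q:\mathbb T\to SL(2,\mathbb R)$ such that*
$$\|B_q\|_{C^r}\le q^{C(r)},\qquad B_q(\cdot+\alpha)^{-1}AB_q=R_{c_q}+O(q^{-\infty}).$$

### 7.1 Decreasing the slope

**Lemma 7.2.** *Given $a_0,\varepsilon\in(0,\infty)$, there is $q_*$ with the following property. Let $(N,h)$ be admissible with slope $a$, let $q\ge\max(N,q_*)$ be a denominator, and suppose $(\log q)^{-3}\le a\le a_0$. Then there is an admissible pair $(N',h')$ with $q\le N'\le q^2$ and slope at most $2\varepsilon a$.*

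*Proof.* Otherwise there is a sequence of counterexamples with $q\to\infty$. Apply Proposition 5.1 to it. In both of its cases, $\gamma_2=\lambda\gamma_1$.

The first return times to $x_0+[0,s|b_1|)$ are $q_n$ and $q_n+q_{n-1}$. In the coordinate $z=x+iy$, the corresponding translations are $b'=b_2$ and $b'=b_1+b_2$. For $0\le x<|b_1|$ and $|y|\le1$, each return matrix, conjugated by $B_0$, has the form
$$R_{t+i\gamma_1yb'/b_1}+o(1),\qquad t\in\mathbb R.$$
Conjugation by the bounded map $R_{i\gamma_1yx/b_1}$ turns it into $R_t+o(1)$.

An orbit segment consists of complete returns and two pieces of length at most $2q$. By (5.1), for all $k\ge0$,
$$|\hat A_k|_s\le Cq^{2C_0+1}e^{o(1)k/q}.$$
For $k\le N'=\lceil\varepsilon^{-1}q\log q\rceil$ this is at most $q^{2C_0+2}$. By Lemma 3.1 the pair $(N',s)$ is admissible. Its slope is at most $2\varepsilon a$, a contradiction. $\square$

### 7.2 Diophantine frequencies

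Take $2\varepsilon=(2\sigma)^{-4}$. Lemma 7.2 first gives admissible pairs with bounded slope and $N$ arbitrarily large. As long as $a>(\log N)^{-3}$, apply it again with a denominator $q\in[N,N^\sigma]$. Each application divides $a(\log N)^3$ by at least $2\sigma$. So there are admissible pairs with $N$ arbitrarily large and $a\le(\log N)^{-3}$.

For such a pair choose a denominator $q\in[N,N^\sigma]$. Put $n=\lceil q(\log q)^2\rceil$ and $y=(\log q)^2/q\le h$. By (4.1), $|A_k^{[N]}|_y\le q^C$ for $0\le k\le n$. Estimating Fourier coefficients, and using the adjugate matrix for $k<0$, we obtain:
$$\text{for }|k|\le n,\ A_k\text{ is a trigonometric polynomial of degree at most }q/100,\text{ up to }O(q^{-\infty}).\tag{7.1}$$

**A functional calculus.** On $C^\infty(\mathbb T,\mathbb C^2)$ define $Uf(x)=A(x-\alpha)f(x-\alpha)$. By Lemma 3.2, the norms of $U^k$ on each $C^r$ grow polynomially. Hence $\chi\mapsto\chi(U)=\sum_k\hat\chi_kU^k$ is an algebra homomorphism on $C^\infty(\mathbb T)$.

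Let $F_l(f,g)$ be the $l$-th Fourier coefficient of $\det(f,g)$. Since $F_l(Uf,Ug)=e(-l\alpha)F_l(f,g)$,
$$F_l\big(\chi_1(U)f,\chi_2(U)g\big)=F_l\big(f,[\chi_1(-l\alpha-\cdot)\chi_2](U)g\big).\tag{7.2}$$
This vanishes unless $-l\alpha\in\operatorname{supp}\chi_1+\operatorname{supp}\chi_2$. For real $\chi$, the conjugate of $\chi(U)f$ is $[\chi(-\,\cdot)](U)\bar f$.

Fix a real Gevrey function $\chi$ supported in $[-1,1]$, with $\sum_j\chi(t-j)^2=1$ and Fourier transform $O(\exp(-c|\xi|^{3/4}))$. For $j$ modulo $100q$, let $\chi_j$ be the periodization of $\chi(100qt-j)$. Put $f_0=(1,-i)$ and $v_j=\chi_j(U)f_0$. By (7.2),
$$\sum_jF_0(v_j,\bar v_j)=F_0(f_0,\bar f_0)=2i.$$
So some $v=v_j$ has $F_0(v,\bar v)=2i\Delta$ with $\Delta\ge1/(100q)$.

**The conjugacy.** In the series for $v$, the terms with $|k|\ge n$ add up to $O(q^{-\infty})$. By (7.1), $v$ and $Uv$ are polynomials of degree at most $q/100$, up to $O(q^{-\infty})$. Their $C^r$ norms are at most $q^{C(r)}$.

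The points $l\alpha$ with $|l|\le q/50$ are $1/(2q)$-separated. So (7.2) shows that, up to $O(q^{-\infty})$:

- $\det(v,\bar v)$ equals $2i\Delta$;
- $\det(Uv,\bar v)$ is constant;
- $\det(v,Uv)$ is a multiple of a single character $e(l_0x)$, with $|l_0|\le q/50$.

Put $v'=e(-l_0x/2)v$. By Cramer's rule, $Uv'=\xi v'+\xi'\bar v'+O(q^{-\infty})$, with constants $\xi,\xi'$ bounded by $q^C$. Let $B$ be the matrix with columns $\operatorname{Re}v'$ and $-\operatorname{Im}v'$, scaled to have determinant $1$. Then $B(x+1)=\pm B(x)$, $\|B\|_{C^r}\le q^{C(r)}$, and
$$A':=B(\cdot+\alpha)^{-1}AB=W+O(q^{-\infty})$$
for a constant $W\in SL(2,\mathbb R)$ with $\|W\|\le q^C$.

The rotation number $\rho'$ of $A'$ satisfies $2\rho'\equiv2\rho-k\alpha$ for some $|k|\le q^C$. So $\|2\rho'\|_{\mathbb T}\ge q^{-C}$.

The products of $A'$ grow polynomially. Apply Lemma 3.1 along a short path from $A'$ to $W$, to products of length $q^K$, with $K$ fixed but arbitrary. With (3.1) this gives $\operatorname{rot}W=\rho'+O(q^{-\infty})$. Thus $W$ is elliptic, and a matrix of norm at most $q^C$ conjugates it to a rotation. If necessary, a further conjugation by $R_{x/2}$ restores period $1$. This proves Proposition 7.1 for Diophantine $\alpha$.

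### 7.3 Liouville frequencies

Take convergents with $\alpha-p/q=O(q^{-\infty})$. Let $\bar A_k$ be the products of $A$ over the rotation by $p/q$. By Lemma 3.1, $\bar A_k-A_k=O(q^{-\infty})$ for $k$ at most a fixed power of $q$. The function $t=\operatorname{tr}\bar A_q$ has period $1/q$.

**The trace is almost constant.** By Lemma 7.2, fix an admissible pair with slope $a\le1/(320M)$. Choose $j$ with $N_j^4\le q<N_j^{16}$, and put $\hat A=A^{[N_j]}$. Then (4.2) applies with $n=q$ and $|y|\le q^{-1/2}$.

Fix $K$ and let $R=\lceil K\log q\rceil$. For some real $x_0$, the mean of $\log^+\|\hat A_q\|$ on the disk of center $x_0$ and radius $20R/q$ is at most $C_1+80MaR$. So $f(z)=\operatorname{tr}\hat A_q(x_0+z/q)$ satisfies $|f|\le Ce^R$ on $|z|\le10R$.

Interpolate $f$ at $0,1,\dots,R-1$, where it equals $t(x_0)+O(q^{-\infty})$. On $[0,1]$ the Lagrange basis polynomials are at most $2^R$. By Hermite's integral formula, the remainder there is at most $Ce^R9^{-R}$. So the oscillation of $t$ is $O(q^{-K})$, for every $K$.

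**The conjugacy.** Let $\varrho(x)$ be the lifted rotation number of the matrix $\bar A_q(x)$. It is continuous, and $2\cos2\pi\varrho$ is $t$ truncated to $[-2,2]$. So its oscillation is also $O(q^{-\infty})$.

Compare $A_{kq}$ with $\bar A_{kq}=(\bar A_q)^k$ for $k=q^K$, moving the frequency from $\alpha$ to $p/q$. Lemma 3.1 and (3.1) give $\sup|\varrho-q\rho|=O(q^{-\infty})$. On the other hand, (1.1) for $|k|<q$ gives $\|2q\rho\|_{\mathbb T}\ge q^{-C}$.

Hence $\bar A_q(x)$ is elliptic, with $4-t^2\ge q^{-C}$. Its fixed point in $\mathbb D$ is an invariant section for $(p/q,A)$. The associated map $B$ satisfies $\|B\|_{C^r}\le q^{C(r)}$ and
$$B(x+p/q)^{-1}A(x)B(x)=R_{\varphi(x)},\qquad\sum_{k=0}^{q-1}\varphi(x+k/q)\equiv\varrho(x)\pmod 1.$$
By the convexity inequalities, this sum is constant up to $O(q^{-\infty})$ in every $C^r$. Solving the cohomological equation for the Fourier modes not divisible by $q$ gives
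$$\varphi=c+\psi(\cdot+p/q)-\psi+O(q^{-\infty}),\qquad\|\psi\|_{C^r}\le q^{C(r)}.$$
Then $B_q=BR_\psi$ satisfies Proposition 7.1. $\square$

## 8. The local theorem and the end of the proof

**Proposition 8.1.** *For each $\tau\ge1$ there are $s_0$ and $\gamma_0>0$ with the following property. Let $\alpha$ be irrational, $\gamma\le\gamma_0$, and $A$ smooth with $\|A-R_c\|_{C^{s_0}}\le\gamma^{s_0}$ for some $c$. If its rotation number satisfies (1.1), then $(\alpha,A)$ has a smooth invariant section.*

This finishes the proof of the Main Theorem. Indeed, the maps $B_q$ of Proposition 7.1 have degree at most $q^C$ in absolute value. So the conjugated cocycles satisfy (1.1) with $\gamma=q^{-C}$, and Proposition 8.1 applies for large $q$.

In the proof, constants $C$ depend only on $\tau$.

**Lemma 8.2.** *Assume (1.1), and let $N\ge1/\gamma$ be a large integer. Let $f$ and $\theta$ be trigonometric polynomials of degree at most $N$, with $\theta$ real, $\hat\theta_0=2\rho$, and $\sum_{k\ne0}|k|^{\tau+1}|\hat\theta_k|\le\gamma/100$. Then there is $u$ with*
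$$\|u\|_{C^r}\le C(r)N^{C+1.1r}\|f\|_0,\qquad\|u(\cdot+\alpha)-e(\theta)u-f\|_0\le N^Ce^{-N^{0.1}/2}\|f\|_0.$$

*Proof.* Let $q$ be the least integer in $[1,N]$ with $\|q\alpha\|_{\mathbb T}<\gamma q^{-\tau}N^{-1.1}$. Put $q=N+1$ if there is none. Write
$$\theta=2\rho+\psi(\cdot+\alpha)-\psi+\theta^*,$$
where $\psi$ has only modes $0<|k|<q$ and $\theta^*$ only modes $|k|\ge q$. With $u=e(\psi)v$ and $g=e(-\psi(\cdot+\alpha))f$, the equation becomes
$$v(\cdot+\alpha)-e(2\rho+\theta^*)v=g.$$

Suppose $q=N+1$. Then $\theta^*=0$ and $\sum|k\hat\psi_k|\le N^{1.1}$, so $e(\pm\psi)$ is bounded on the strip of height $N^{-1.1}$. Dividing Fourier coefficients and using (1.1) gives an exact solution with the stated bound.

Suppose $q\le N$. Then $q$ is a best approximation denominator, so $\|k\alpha\|_{\mathbb T}\ge1/(2q)$ for $0<|k|<q$. Thus $\sum|k\hat\psi_k|\le N$, and $e(\pm\psi)$ is bounded on the strip of height $1/N$. In the algebra norm $[g]=\sum|\hat g_k|e^{|k|/N}$ we get $[g]\le N^C\|f\|_0$.

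For $|l|\le N^{1.1}/2$, reduction of $l$ modulo $q$ gives $\|2\rho-l\alpha\|_{\mathbb T}\ge\gamma q^{-\tau}/2$. Let $\mathcal G$ divide these modes by $e(l\alpha)-e(2\rho)$ and delete all others. Its norm is at most $q^\tau/(2\gamma)$. The function $b=e(2\rho)(e(\theta^*)-1)$ has $[b]\le\gamma q^{-\tau}$. So $v=\mathcal G(g+bv)$ has a solution with $[v]\le\gamma^{-1}q^\tau[g]$. The error consists of the deleted modes of $g+bv$, and is at most $2[g]e^{-N^{0.1}/2}$. $\square$

*Proof of Proposition 8.1.* We use Newton's method. Put $w_0=0$, $N_0=\lceil1/\gamma\rceil$ and $N_{j+1}=\lceil N_j^{3/2}\rceil$. Given $w_j$, let
$$E_j=A\cdot w_j-w_j(\cdot+\alpha),\qquad\varepsilon_j=\|E_j\|_0,\qquad f_j=\frac{E_j}{1-|w_j(\cdot+\alpha)|^2}.$$
The derivative of the Möbius map $A(x)$ at $w_j(x)$ has the form
$$e(\theta_j)\,\frac{1-|A\cdot w_j|^2}{1-|w_j|^2},\qquad\theta_j\text{ real}.$$

Let $r_0=\lceil\tau\rceil+3$ and suppose $\|w_j\|_{C^{r_0}}\le\gamma^2$. Then $\theta_j$ is within $C\gamma^2$ of a constant in $C^{r_0}$. The conjugacy $z\mapsto(z+w_j)/(1+\bar w_jz)$ brings the cocycle within $C\varepsilon_j$ of multiplication by $e(\theta_j)$. Hence $\int\theta_j\equiv2\rho+O(\varepsilon_j)$.

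Truncate $f_j$ and $\theta_j$ at degree $N_j$, and let $t_j$ be the sum of the two uniform truncation errors. Replace the mean of $\theta_j$ by $2\rho$, and let $u_j$ be given by Lemma 8.2. Put $w_{j+1}=w_j+(1-|w_j|^2)u_j$. Taylor's formula gives
$$\varepsilon_{j+1}\le N_j^C\big(\varepsilon_j^2+t_j+e^{-N_j^{0.1}/2}\big),\qquad\|u_j\|_{C^r}\le C(r)N_j^{C+1.1r}\varepsilon_j.$$

Fix $D$ much larger than $C$ and $r_0$, and suppose $\varepsilon_i\le N_i^{-D}$ for $i\le j$. Then $\|w_{j+1}\|_{C^{r_0}}\le\gamma^2$. The tame product estimate gives $\|w_{i+1}\|_{C^r}\le C(r)(\|w_i\|_{C^r}+N_i^{1.1r})$, and hence $\|w_j\|_{C^r}\le C(r)N_j^{0.8r}$. So
$$t_j\le K_rN_j^{1-r/5},$$
where $K_r$ depends only on $r$, $\tau$ and a bound for $\|A\|_{C^r}$.

Take $r=s_0$ much larger than $D$, and then $\gamma_0$ small. This gives $\varepsilon_0\le N_0^{-D}$ and $\varepsilon_{j+1}\le N_{j+1}^{-D}$, so the induction continues indefinitely.

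Using all $r$, we now have $\varepsilon_{j+1}\le N_j^C\varepsilon_j^2+O(N_j^{-\infty})$. Any bound $\varepsilon_j=O(N_j^{-D'})$ with $D'\ge D$ therefore improves to the exponent $7D'/6$. So $\varepsilon_j=O(N_j^{-\infty})$, and $w_j$ converges smoothly to an invariant section. $\square$

## 9. Measurable conjugacies: proof of Theorem 2.3

At each stage the conjugacy is very large on three small intervals. It damps the perturbations needed for the next stage, which are all placed on those intervals.

**Setup.** Choose $\sigma\ge2$ and a small $\ell_0$ such that, for $\ell\le\ell_0$:

- the intervals $[-\ell,\ell]+t\alpha$, $0\le t\le\ell^{-1/\sigma}$, are disjoint;
- every orbit visits $[-\ell/4,\ell/4]$ with gaps at most $\ell^{-\sigma}$.

Put $\ell_{n+1}=\ell_n^{10\sigma^2}$, $I_n=[-\ell_n,\ell_n]$ and $I_n'=\frac12I_n$. Let $k_n=\lceil\nu_n\log(1/\ell_n)\rceil$. Here $\nu_n\in[1,n+1]$ is nondecreasing and tends to infinity; it is chosen below. Let $\chi$ be a smooth cutoff with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

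Choose a basis $V_1,V_2,V_3$ of $sl(2,\mathbb R)$ consisting of nilpotent matrices. Choose hyperbolic $Z_i$ with $\operatorname{Ad}(e^{tZ_i})V_i=e^{-t}V_i$. Fix $\delta>0$ so small that all conjugates of $e^{tZ_i}$ by rotations, for $|t|\le\delta$, lie in a coordinate chart $e^{a_3V_3}e^{a_2V_2}e^{a_1V_1}$ around the identity.

We construct $B_n=C_0\cdots C_n$. The map $C_n$ is the identity outside a tower over $I_n$ of height $H_n\le\ell_n^{-1/(2\sigma)}$. On the tower,
$$C_n(x+t\alpha)=A_t^0(x)P_t(x)A_t^0(x)^{-1}\qquad(x\in I_n,\ 0\le t\le H_n),$$
where $P_0=P_{H_n}=\mathrm{Id}$ and each $P_t$ is the identity near $\partial I_n$. In particular $B_n=\mathrm{Id}$ on $I_n$. We require times $0<t_{n,1}<t_{n,2}<t_{n,3}<H_n$ such that
$$B_n(x+t\alpha)=A_t^0(x)\,e^{\delta k_nZ_i}A_t^0(x)^{-1}\qquad(x\in I_n',\ t=t_{n,i}).\tag{9.1}$$
Start with $H_0=4$, $t_{0,i}=i$ and $P_i(x)=\exp(\delta k_0\chi(x/\ell_0)Z_i)$.

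**The inductive step.** Put $k=k_{n+1}$. Let $0=u_0<\dots<u_{6k}$ be the first times at which the orbit of $0$ visits $\frac14I_n$. Then $I_{n+1}+u_j\alpha\subset I_n'$, and the gaps between the $u_j$ exceed $H_n$. Set $H_{n+1}=u_{6k}$, so that $H_{n+1}\le6k\ell_n^{-\sigma}\le\ell_{n+1}^{-1/(2\sigma)}$.

Let $Y_0,\dots,Y_{6k-1}$ be the list $Z_1,-Z_1,Z_2,-Z_2,Z_3,-Z_3$, with each entry repeated $k$ times in a row. For $x\in I_{n+1}$ write
$$A^0_{u_j}(x)\,e^{\delta\chi(x/\ell_{n+1})Y_j}A^0_{u_j}(x)^{-1}=e^{a_{j,3}V_3}e^{a_{j,2}V_2}e^{a_{j,1}V_1}.$$
The functions $a_{j,i}$ vanish near $\partial I_{n+1}$, and $\|a_{j,i}\|_{C^r}\le C(r)\ell_{n+1}^{-r}$. Define
$$P_{t+1}=(A^0_{u_j})^{-1}e^{a_{j,i}V_i}A^0_{u_j}\,P_t\quad\text{if }t=u_j+t_{n,i},$$
and $P_{t+1}=P_t$ otherwise. Then $P_{u_{j+1}}=e^{\delta\chi Y_j}P_{u_j}$. So $P_{H_{n+1}}=\mathrm{Id}$, and (9.1) holds at stage $n+1$ with $t_{n+1,i}=u_{(2i-1)k}$.

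**Convergence.** Let $A^{(n)}=B_n(\cdot+\alpha)A^0B_n^{-1}$. The maps $A^{(n+1)}$ and $A^{(n)}$ differ only at points $y=x+(u_j+t_{n,i})\alpha$ with $x\in I_{n+1}$. There (9.1) gives
$$A^{(n+1)}(y)=A^{(n)}(y)\,Q\exp\big(e^{-\delta k_n}a_{j,i}(x)V_i\big)Q^{-1},\qquad Q=A^0_{t_{n,i}}(x+u_j\alpha).$$
The correcting factor is within $C(r)\ell_n^{\delta\nu_n-10\sigma^2r}$ of the identity in $C^r$. So $A^{(n)}$ converges smoothly to some $A$. Each $C_n$ is homotopic to the identity, which gives assertion 3.

The $n$-th tower has measure at most $2\ell_n^{3/4}$. By the Borel–Cantelli lemma, $B_n(x)$ is eventually constant for almost every $x$. Its limit $B$ satisfies assertion 1.

If the $n$-th tower is the last one containing $x$, then $\|B(x)\|^2\le\ell_n^{-C\nu_n}$, with $C$ independent of the sequence $\nu_n$. Let $\nu_n$ grow so slowly that $\Phi(\ell_n^{-C\nu_n})\le\ell_n^{-1/2}$ for large $n$. Then $\Phi(\|B\|^2)$ is integrable. This gives assertion 2, since $\|A_m(x)\|\le\max(\|B(x)\|,\|B(x+m\alpha)\|)^2$.

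Finally, for a positive measure set of $x\in I_n'$, neither $x$ nor $x+t_{n,1}\alpha$ lies in a later tower. For almost all such $x$, $\|A_{t_{n,1}}(x)\|=\|e^{\delta k_nZ_1}\|$, which tends to infinity with $n$. This is assertion 4. $\square$

## 10. Two frequencies: proof of Theorem 2.4

We work with flows on $\mathbb T^3$. Put $\omega=(1,\alpha)$ and $X=\omega\cdot\nabla$. A smooth $H:\mathbb T^3\to sl(2,\mathbb R)$ defines the equation $\dot v=H(x+t\omega)v$, with fundamental solution $Z_H^t(x)$. The substitution $v\mapsto Cv$ changes $H$ into
$$C*H=(XC)C^{-1}+CHC^{-1}.$$
If $C$ is homotopic to $R_{k\cdot x}$, this adds $k\cdot\omega$ to the real rotation number.

We shall conjugate a system oscillating at a fine scale to one oscillating at a coarser scale, by a map that stays close to $SO(2)$. A large rotation removes the fast phases. Its derivative creates a new term, which is removed at the next coarser scale.

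### 10.1 Scales and flow boxes

Put
$$N_j=\exp((3/2)^j),\qquad T_j=N_j^2,\qquad\eta_j=10^{-j},\qquad\delta=10^{-3}.$$
All statements concern large $j$. Write $x_j\lesssim y_j$ if $x_j=O(N_j^\varepsilon y_j)$ for every $\varepsilon>0$. Write $f_j=\mathcal O(y_j)$ if $\|f_j\|_{C^r}\lesssim y_j$ for every $r$, in the indicated variables.

For $k=(k_0,k_1,k_2)\in\mathbb R^3$ let
$$|k|_N=\max(|k_1|/N,\ |k_2|/N,\ N^2|k\cdot\omega|).$$
The unit ball has volume $8$. By the hypothesis on $\alpha$, non-zero integer vectors have norm at least $N^{-o(1)}$. By Minkowski's second theorem, $\mathbb Z^3$ has a basis of vectors of norm $N^{o(1)}$. We use this in two ways.

First, approximate $(\rho,0,0)$ by $p_j\in\mathbb Z^3$ in the norm with $N=N_j^{1+16\delta}$. Then $p_j\cdot\omega\to\rho$, and $\xi_j=p_{j+1}-p_j$ satisfies
$$|\xi_j|\lesssim N_{j+1}^{1+16\delta},\qquad|\xi_j\cdot\omega|\lesssim T_j^{-1}N_j^{-32\delta}.\tag{10.1}$$

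Second, the basis for $N=N_j$ gives coordinates $\theta^j:\mathbb T^3\to\mathbb T^3$. For a suitable $c_j\le1$ with $c_j^{-1}\lesssim1$, the map
$$\Gamma_j(s,z)=c_j\big(sT_j\omega+(0,z)/N_j\big),\qquad(s,z)\in[-5,5]\times[-5,5]^2,$$
is an embedding into $\mathbb T^3$. The linear map $\theta^j\circ\Gamma_j$ has determinant $\pm c_j^3$, so it and its inverse have entries $\lesssim1$. Thus $\mathcal O$-estimates in $\theta^j$ and in $(s,z)$ agree. In this chart, $X=(c_jT_j)^{-1}\partial_s$.

Let $\Delta$ and $\Delta'$ be the disks of center $z_0=(3,0)$ and radii $1$ and $\frac12$. Put $Q_j=\Gamma_j([-1,1]\times\Delta)$ and $x_j=\Gamma_j(0,z_0)$. Let $\chi(z)\in[0,1]$ be a cutoff supported inside $\Delta$ and equal to $1$ on $\Delta'$.

Choose $\nu_j\ge0$ of mean $1$, supported in $\Gamma_j((-1,1)\times\Delta')$, with $\nu_j=\mathcal O(1)$ in $\theta^j$. The mode $l$ in the coordinates $\theta^j$ has divisor $\gtrsim T_j^{-1}|l|^{-3}$. So there is $\tau_j$ with
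$$X\tau_j=\nu_j-1,\qquad\tau_j(0)=0,\qquad\tau_j=\mathcal O(T_j)\text{ in }\theta^j.\tag{10.2}$$

### 10.2 Staircases

Let $b$ be smooth and $1$-periodic, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$. Let $\chi_0$ be a cutoff supported in $(0,3)$ and equal to $1$ on $[1,2]$. For $m\ge1$, let $v_{m,i}$, $0\le i<8m$, list the multiples of the standard basis vectors of $\mathbb Z^4$ by $\pm1,\pm2,\dots,\pm2^{m-1}$. Put
$$\lambda_m(\sigma)=\chi_0(\sigma)\sum_{i<8m}b(4^i\sigma)\,v_{m,i}.$$

For $l\in\mathbb Z^4$, let $m(l)$ be the least $m\ge1$ with $|l|_\infty<2^m$. Then $l$ is a sum of distinct vectors $v_{m(l),i}$. Prescribing digits in base $4$ gives an interval in $[1,2]$, of length $4^{-8m(l)}$, on which $\lambda_{m(l)}=l$. Fix one and call it the *plateau* of $l$. Order $\mathbb Z^4$ by $m(l)$, and then by the position of the plateau.

Let $m_j=\lfloor\delta\log_2N_j\rfloor$, $n_j=8m_{j+1}$ and $M_j=2(n_j+1)(m_j+1)\lesssim1$. For $i<8m_j$ choose $\kappa_{j,i}\in\mathbb Z^3$ such that the linear form $\kappa_{j,i}\cdot\Gamma_j(s,z)-3M_j4^is$ has coefficients $\lesssim1$. Then $|\kappa_{j,i}|_{N_j}\lesssim N_j^{16\delta}$. Define homomorphisms $\mathbb T^3\to\mathbb T^4$ by
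$$\pi_i(x)=(\theta^{j+1}(x),\ \kappa_{j+1,i}\cdot x)\quad(0\le i<n_j),\qquad\pi_{n_j}(x)=(\theta^{j+1}(x),\ \xi_j\cdot x).$$
Let $t_i:\mathbb R^2\to\mathbb R^4$ be the linear lift of $z\mapsto\pi_i(\Gamma_j(0,z))$. Regarding $\pi_i$ also as a linear map, we have
$$|\pi_i(\omega)|\lesssim T_j^{-1},\qquad\|t_i\|\lesssim N_j^{1/2+24\delta}.\tag{10.3}$$

Divide the range of $s$ into *cells*: first $(-1,0)$, then $M_j$ equal subintervals of $(0,1)$. Assign them from left to right. For each $i=0,\dots,n_j$ in turn, take:

1. one plain cell;
2. $m_j$ staircase cells, of ranks $m=1,\dots,m_j$;
3. one plain cell;
4. $m_j$ more staircase cells, of ranks $m=1,\dots,m_j$.

One plain cell is left at the end. Each staircase cell carries the coordinate $\sigma\in(0,3)$ with $\sigma\equiv3M_js\pmod 3$. On a staircase cell of index $i$ and rank $m$, set
$$\psi_j(s,z)=-\tfrac12\chi(z)\,\lambda_m(\sigma)\cdot t_i(z).$$
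Set $\psi_j=0$ elsewhere on $\mathbb T^3$, and put $\varphi_j=X\psi_j$. Collecting the terms with the same power of $4$ gives
$$\varphi_j(x)=\sum_{i<8m_j}f_{j,i}(\theta^j(x),\kappa_{j,i}\cdot x),\qquad f_{j,i}=\mathcal O\big(T_j^{-1}N_j^{1/2+41\delta}\big)\text{ on }\mathbb T^4.$$
In particular
$$f_{j+1,i}=\mathcal O\big(N_j^{-9/4+62\delta}\big)=\mathcal O\big(T_j^{-1}N_j^{-\delta}\big).\tag{10.4}$$
This is the estimate that needs two frequencies.

Call the plateaus and the plain cells *slots*. For each slot $I$, let $\beta_I(s)$ be a rescaled copy of a fixed nonnegative bump, of integral $1$ and supported in the middle third of $I$. Let $\mathcal P_j$ be the image under $\Gamma_j$ of the union of these middle thirds times $\Delta$. On the orbit of any point of $\mathcal P_{j+1}$, the function $\varphi_{j+1}$ vanishes for a time $\gtrsim N_j^{3-24\delta}$ in both directions.

### 10.3 A factorization

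Let $\mathcal W_r$ be the Banach algebra of functions on $\mathbb T^4$ with norm $\sum_l(1+|l|)^r|u_l|$. For complex-valued $u\in\mathcal W_0$ put
$$P(u)(t)=\prod_l\exp S\big(u_le(l\cdot t)\big).$$
The factors follow the order fixed above, with later ones on the left.

**Lemma 10.1.** *There are constants $c,C_n>0$ with the following property. For $0<\eta\le1$ and $w=\exp(\eta S(1))$, there is a map $Y\mapsto(u,v)$, defined on $sl(2,\mathbb R)$-valued functions with $\|Y\|_{\mathcal W_0}<c\eta^2$ and vanishing at $0$, such that*
$$P(u)\,w\,P(v)\,w^{-1}=\exp Y.$$
*For every $r$ it is smooth from the ball $\|Y\|_{\mathcal W_r}<c\eta^2$ to $\mathcal W_r^2$, with $n$-th derivative bounded by $C_n\eta^{-2n}$.*

*Proof.* The logarithm of the left side is a power series in $(u,v,\bar u,\bar v)$. It converges on a fixed ball, uniformly in $r$ and $\eta$. Its linear part is $S(u)+wS(v)w^{-1}$.

The antisymmetric part of $wS(i)w^{-1}$ has norm $\sinh2\eta$. So the linear part has a pointwise right inverse $\mathcal L$ of norm $O(1/\eta)$. Substituting $(u,v)=\mathcal LY'$ gives the equation $Y'+O(\eta^{-2}\|Y'\|^2)=Y$. This is solved by contraction in the complexified space, with the same iteration for every $r$. Cauchy's estimates bound the derivatives. $\square$

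### 10.4 From one scale to the previous one

A *datum* is a sequence $F=(F_j)$ of smooth maps $\mathbb T^3\to sl(2,\mathbb R)$, with $F_j$ supported in $\mathcal P_j$ and $F_j=\mathcal O(T_j^{-1})$. Estimates on $F_j$ refer to the coordinates $\theta^j$.

**Proposition 10.2.** *To each datum $F$ one can associate a datum $F^\sharp$ and smooth maps $D_j:\mathbb T^3\to SL(2,\mathbb R)$ such that, for large $j$,*
$$D_j*(\varphi_{j+1}J+F_{j+1})=\varphi_jJ+F_j^\sharp,$$
*with the following properties.*

*(a) If two data satisfy $F_{j+1}-F'_{j+1}=\mathcal O(N_j^{-c})$, then $F_j^\sharp-F_j'^\sharp=\mathcal O(N_j^{-c})$.*

*(b) $D_j$ is homotopic to $R_{\xi_j\cdot x}$, and $\|D_j\|_{C^r}\le N_j^{C(r)}$ in the standard coordinates.*

*(c) $D_j(0)$ is a rotation, and $\log\|D_j\|\le2\eta_j$ everywhere. Also $\log\|D_j(x_j)\|\ge\eta_j/2$, and $\log\|D_j(x_n)\|\le N_j/N_n$ for $n>j$.*

*Proof.* Put
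$$H'=R_{\xi_j\cdot x}*(\varphi_{j+1}J+F_{j+1})=\sum_{i=0}^{n_j}h_i\circ\pi_i.$$
Here $h_i=f_{j+1,i}J$ for $i<n_j$, and $h_{n_j}(\theta,t)=(\xi_j\cdot\omega)J+R_tF_{j+1}(\theta)R_{-t}$. By (10.1) and (10.4), every $h_i$ is $\mathcal O(T_j^{-1}N_j^{-\delta})$ on $\mathbb T^4$.

*Step 1: concentration in $Q_j$.* Let $C'(x)=Z_{H'}^{\tau_j(x)}(x)$. By (10.2),
$$H'':=C'*H'=\nu_j(x)\,H'(x+\tau_j(x)\omega),$$
which is supported in $Q_j$. Let $g(z)$ be its transfer matrix across $Q_j$. This is the solution of $H'$ along an orbit segment starting at $\Gamma_j(0,z)+\tau^-(z)\omega$ and of length $\ell(z)$. Both $\tau^-$ and $\ell$ are $\mathcal O(T_j)$, and $\ell$ is supported in $\Delta'$.

Let $G_i(z,t)$ be the solution at time $\ell(z)$ for $h_i$, over the flow with velocity $\pi_i(\omega)$ starting at $t+\tau^-(z)\pi_i(\omega)$. By (10.3), $G_i-\mathrm{Id}=\mathcal O(N_j^{-\delta})$ in $(z,t)$. We have
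$$g(z)=G_{n_j}(z,t_{n_j}(z))\cdots G_0(z,t_0(z)).\tag{10.5}$$
Indeed, if the segment misses $\mathcal P_{j+1}$, all terms are multiples of $J$ and commute. If it meets $\mathcal P_{j+1}$, then $\varphi_{j+1}$ vanishes on it, and the factors with $i<n_j$ multiply to the identity.

*Step 2: one harmonic in each slot.* Apply Lemma 10.1 to $\log G_i(z,\cdot)$, with $\eta=\eta_j$. We get $u^i(z,t)$ and $v^i(z,t)$, which vanish for $z\notin\Delta'$. They and their $z$-derivatives are $\lesssim N_j^{-\delta}$ in every $\mathcal W_r$.

To the slots of the four groups of cells of index $i$, assign matrices $Y_I(z)$ as follows:

1. $-\eta_j\chi(z)S(1)$;
2. $S\big(v_l^i(z)e(l\cdot t_i(z))\big)$ on the plateau of $l$;
3. $\eta_j\chi(z)S(1)$;
4. $S\big(u_l^i(z)e(l\cdot t_i(z))\big)$ on the plateau of $l$.

Only the harmonics with $|l|_\infty\ge2^{m_j}$ are omitted, and $2^{m_j}\ge N_j^\delta/2$. By (10.5), the ordered product of the $\exp Y_I$ is therefore $g+O(N_j^{-\infty})$. Outside $\Delta'$ it is exactly the identity. Assign to the last cell the matrix $Y_I=O(N_j^{-\infty})$ that makes the product exactly $g$.

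The system
$$\hat H=(c_jT_j)^{-1}\sum_I\beta_I(s)Y_I(z)$$
has the same transfer matrix across $Q_j$ as $H''$. Let $\hat Z$ and $Z''$ be their solutions equal to $\mathrm{Id}$ at $s=-1$. Then $C''=\hat Z(Z'')^{-1}$ is the identity near $\partial Q_j$. Extended by the identity, it satisfies $C''*H''=\hat H$.

*Step 3: removing the phases.* On the plateau of $l$ in a cell of index $i$, and for $z\in\Delta'$, we have $2\psi_j=-l\cdot t_i(z)$. Hence
$$R_{\psi_j}*\hat H=\varphi_jJ+F_j^\sharp,$$
where $F_j^\sharp$ is $\hat H$ with the factors $e(l\cdot t_i(z))$ deleted. Put $D_j=R_{\psi_j}C''C'R_{\xi_j\cdot x}$.

*Estimates.* On the plateau of $l$, $\|\beta_I\|_{C^r}\lesssim(1+|l|)^{16(r+1)}$. This is absorbed by the decay of $u_l^i$ and $v_l^i$, so $F^\sharp$ is a datum.

In (a), the factor $G_{n_j}$ changes by $\mathcal O(T_jN_j^{-c})$, by Duhamel's formula. By Lemma 10.1, so do $u^{n_j}$ and $v^{n_j}$. The other factors do not change, and the last cell contributes $O(N_j^{-\infty})$. This proves (a).

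The maps $C'$ and $Z''$ are within $N_j^{-\delta/2}$ of the identity. At each point, $\hat Z$ is within $N_j^{-\delta/2}$ of $\exp(-t\eta_jS(1))$ for some $t\in[0,1]$, and $t=1$ at $x_j$. In particular $C'$ and $C''$ are homotopic to the identity. Each derivative of each ingredient is bounded by a power of $N_j$. This proves (b) and the two bounds in (c) that involve $\eta_j$.

Finally, $0\notin Q_j$ and $\tau_j(0)=0$, so $D_j(0)$ is a rotation. For $n>j$ we have $x_n=\Gamma_j(0,z)$ with $|z|\lesssim N_j/N_n$. So $x_n\notin Q_j$ and $|\tau_j(x_n)|\lesssim T_jN_j/N_n$. This gives the last bound in (c). $\square$

### 10.5 Conclusion

Put $F^{[0]}=0$ and $F^{[L+1]}=(F^{[L]})^\sharp$. By (a) and induction,
$$F_j^{[L+1]}-F_j^{[L]}=\mathcal O(T_{j+L}^{-1})\qquad\text{for each fixed }L.$$
Choose $L_j\to\infty$ so slowly that, for all $L<L_j$, this difference has $C^{L_j}$ norm at most $N_j^{1/L_j}T_{j+L}^{-1}$. Then $F_j=F_j^{[L_j]}$ is a datum, and $F_j-F_j^{[L]}=\mathcal O(T_{j+L}^{-1})$ for every $L$. Applying (a) once more gives
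$$F_j^\sharp-F_j=O(N_j^{-\infty}).$$

Let $D_j$ be the maps associated with $F$. Fix a large $j_0$ and put
$$E_m=R_{p_{j_0}\cdot x}D_{j_0}\cdots D_{m-1},\qquad\mathcal H_m=E_m*(\varphi_mJ+F_m).$$
By (b), $\|E_m\|_{C^r}\le N_m^{C(r)}$. Since
$$\mathcal H_{m+1}-\mathcal H_m=E_m(F_m^\sharp-F_m)E_m^{-1},$$
the sequence $\mathcal H_m$ converges smoothly to some $\mathcal H$.

The map $E_m$ is homotopic to $R_{p_m\cdot x}$, and $\varphi_mJ+F_m\to0$ uniformly. So $\mathcal H$ has rotation number $\lim p_m\cdot\omega=\rho$.

By (c), the sections $E_m\cdot0$ converge uniformly, in the hyperbolic metric, to a continuous section $\mu$. It is invariant under $\mathcal H$, again because $\varphi_mJ+F_m\to0$. Property (c) also gives $\mu(0)=0$ and, for large $n$ and $m>n$,
$$\log\|E_m(x_n)\|\ge\frac{\eta_n}2-\sum_{j>n}2\eta_j-\frac{nN_{n-1}}{N_n}\ge\frac{\eta_n}4.$$
The points $x_n$ lie in $\{0\}\times\mathbb T^2$, within $3/N_n$ of $0$. So the restriction of $\mu$ to this torus is not Hölder.

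Set $A(x)=Z_{\mathcal H}^1(0,x)$ for $x\in\mathbb T^2$. This cocycle is smooth, homotopic to the identity, and has rotation number $\rho$. Its products are uniformly bounded, because $\mu$ is a continuous invariant section.

Suppose a Hölder map $B$ conjugates $A$ to a constant. The constant has bounded powers, so we may take it to be a rotation. Then the function $B^{-1}\cdot\mu$ is zero or a continuous eigenfunction of the translation by $\alpha$, hence a multiple of a character. So $\mu$ is Hölder, a contradiction. $\square$
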